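\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\hol}{\mathcal{O}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sR}{\mathcal{R}}
\newcommand{\ra}{\rightarrow}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}

\begin{document}

\title[Murphy's law and the geography of surfaces]{Murphy's law and the geography of surfaces: the lines of Castelnuovo and Severi}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Let $S$ be a minimal complex surface of general type and $X$ its canonical model. Near $[X]$ the Gieseker moduli space is the quotient of the base $\Def(X)$ of the Kuranishi family by the finite group $\Aut(X)$. Two very different pictures of these spaces are known.

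When $K^2$ is small compared with $\chi=\chi(\hol_S)$, they can often be described completely. Horikawa \cite{hor} did this on and next to the Noether line $K^2=2p_g-4$. The structure theorems of Catanese and Pignatelli \cite{cp} make genus $2$ fibrations accessible, and Gallego, Gonz\'alez and Purnaprajna \cite{ggp} proved unobstructedness for smooth canonical double covers of minimal rational surfaces.

On the other hand Catanese \cite{enr} found series of everywhere non reduced moduli spaces, and Vakil \cite{vakil} proved \emph{Murphy's law}: up to a smooth factor, every singularity defined over the integers occurs as some $\Def(X)$.

It is hard to tell where the first picture ends and the second begins. For instance, in their study of Burniat surfaces Bauer and Catanese \cite{bc} announced an everywhere non reduced component consisting of bidouble covers of the plane with $p_g=0$. Later they found that these surfaces lie in a larger component, which is normal (see the erratum to \cite{bc}).

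In this article we locate the transition in terms of the slope $K^2/\chi$. Two germs have the same \emph{singularity type} if they become isomorphic after multiplication by smooth germs. We say that \emph{Murphy's law holds} for a class of surfaces if, for every scheme $T$ of finite type over $\QQ$ and every $t\in T(\CC)$, the class contains a surface for which $\Def(X)$ has the singularity type of $(T,t)$. A \emph{double plane} is a surface with a rational map of degree $2$ to $\PP^2$.

Our first main result shows that, for regular surfaces with non birational canonical map, the transition takes place exactly at the slope of the Severi line $K^2=4\chi$.

\begin{theo}\label{severi}
Let $\sR_s$ be the class of minimal surfaces of general type with $q=0$ and $K^2\le s\chi$ whose canonical map is not birational.
\begin{enumerate}
\item If $s>4$, Murphy's law holds for $\sR_s$. More precisely, each singularity type as above is realized by a sequence of simply connected double planes with ample canonical divisor, $\chi\ra\infty$ and $K^2=4\chi+O(\sqrt{\chi})$.
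\item If $s<4$, Murphy's law fails for $\sR_s$. More precisely, for $n\ge n(s)$ none of the following types occurs: $\Spec\CC[x_1,\dots,x_n]/(x_1,\dots,x_n)^2$, the union of the coordinate axes of $\CC^n$, the cone over the rational normal curve of degree $n$.
\end{enumerate}
\end{theo}

The second assertion comes from a general restriction on Kuranishi spaces. For a germ $T$ with Zariski tangent space $V$, let $I_2(T)\subset S^2V^{\vee}$ be the space of the quadratic parts of the equations of $T$ in $V$. Set
$$\kappa(T):=\dim I_2(T),\qquad e(T):=\operatorname{codim}_V\bigcap_{Q\in I_2(T)}\ker Q .$$
Thus the equations of $T$ involve $\kappa$ independent quadrics, which depend on $e$ variables. Both numbers depend only on the singularity type, and $\kappa$ can be as large as $e(e+1)/2$.

\begin{theo}\label{pencil}
For each $g$ there is a constant $c(g)$ such that
$$\kappa(\Def(X))\le c(g)\, e(\Def(X))$$
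for every canonical model $X$ which is birational to a fibration over $\PP^1$ with fibres of genus at most $g$.
\end{theo}

Below the Castelnuovo line $K^2=3\chi-10$ we obtain more, with no hypothesis on the irregularity or on the canonical map.

\begin{theo}\label{cast}
If $K^2_S<3\chi(\hol_S)-10$, then $\Def(X)_{\rm red}$ is smooth. Hence in this range every connected component of the Gieseker moduli space is irreducible and, with its reduced structure, has only quotient singularities.
\end{theo}

Three points are left open: the slope $s=4$ itself, the possibility of nilpotents in theorem \ref{cast}, and the surfaces of slope between $3$ and $4$ which are irregular or have birational canonical map. For regular surfaces, a conjecture of Reid would remove the hypothesis on the canonical map (corollary \ref{reidcor}). None of the three theorems depends on this conjecture.

The construction in section 1 follows Vakil's strategy, with a double cover in place of his abelian covers of higher degree. The linear algebra in section 2 is a form of the classical fact that a block Hankel matrix is determined by few of its columns (cf. \cite{kkm}). Section 3 combines Reider's method \cite{reider} with the description of obstructions by logarithmic forms and their residues, which is also used in \cite{bc}.

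\section{The local moduli spaces of double planes}

We use the scheme theoretic form of the theorem of Mn\"ev and Sturmfels (\cite{lv}, see also \cite{vakil}). It says that each germ $(T,t)$ as in the introduction has the singularity type of an \emph{incidence scheme}, that is, of a scheme parametrizing distinct lines $\ell_1,\dots,\ell_n$ and distinct marked points in $\PP^2$ with prescribed incidences and non incidences. One can require that any two of the lines meet in a marked point.

Fix such a configuration, and let $\mu_p$ be the number of lines through the marked point $p$. Adding or removing a marked point with $\mu_p\le1$ does not change the singularity type. So we may assume that $\mu_p\ge1$ for all $p$. Choose a large even integer $a\ge 6$, and add points with $\mu_p=1$, at least one on each line, until every line contains exactly $a+1$ marked points.

Let $\beta\colon Y\ra\PP^2$ be the blow up of the marked points, $E=\sum E_p$ the exceptional divisor and $H$ the pull back of a line. The strict transforms $\Gamma_i$ of the $\ell_i$ are disjoint, and $\Gamma_i^2=-a$. Set
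$$\Gamma:=\sum\Gamma_i,\qquad A:=aH+\Gamma,\qquad L:=\tfrac{3a}{2}H+2\Gamma,$$
$$N:=K_Y+L=\left(\tfrac{3a}{2}-3\right)H+E+2\Gamma .$$

\begin{lemma}\label{van}
The system $|A|$ has no base points, $N$ is ample, and
$$H^1(\hol_Y(3A))=H^1(\Omega^1_Y(N))=0 .$$
\end{lemma}

\begin{proof}
We have $\hol_\Gamma(A)\cong\hol_\Gamma$ and $H^1(\hol_Y(aH))=0$, so $|A|$ has no base points on $\Gamma$. It has none elsewhere, since it contains $\Gamma+|aH|$.

The effective divisor $N$ satisfies $N\Gamma_i=\frac a2-2>0$ and $NE_p=2\mu_p-1>0$, and it is clearly positive on every other curve. Hence it is ample.

If $H^1(\hol_Y(D))=0$ and $(D+\Gamma)\Gamma_i\ge-1$ for all $i$, then $H^1(\hol_Y(D+\Gamma))=0$. Apply this three times starting from $D=3aH$. The degrees on $\Gamma_i$ are $2a,a,0$, and we get $H^1(\hol_Y(3A))=0$. Apply it twice starting from $D=(\frac{3a}2-5)H+E$. The degrees are $\frac{3a}2-4$ and $\frac a2-4$, and we get $H^1(\hol_Y(N-2H))=0$.

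Moreover $H^2(\hol_Y(N-3H))$ is dual to $H^0(\hol_Y(3H-L))=0$. The last assertion now follows from the exact sequences
$$0\ra\hol_Y(N-3H)\ra\hol_Y(N-2H)^{3}\ra(\beta^*\Omega^1_{\PP^2})(N)\ra0,$$
$$0\ra(\beta^*\Omega^1_{\PP^2})(N)\ra\Omega^1_Y(N)\ra\bigoplus_p\Omega^1_{E_p}(N)\ra0,$$
because $\Omega^1_{E_p}(N)$ has degree $2\mu_p-3\ge-1$.
\end{proof}

Since $A^2>0$ and $A\Gamma_i=0$, a general $R\in|3A|$ is smooth, irreducible and disjoint from $\Gamma$. We have $B:=R+\Gamma\in|2L|$. Let $\pi\colon X\ra Y$ be the double cover branched on $B$.

\begin{prop}\label{murphy}
The surface $X$ is smooth and simply connected, $K_X$ is ample, and $\Def(X)$ has the singularity type of $(T,t)$. As $a\ra\infty$,
$$K_X^2=\tfrac92a^2+O(a),\qquad\chi(\hol_X)=\tfrac98a^2+O(a).$$
\end{prop}

\begin{proof}
We have $K_X=\pi^*N$, $K_X^2=2N^2$ and $\chi(\hol_X)=2+\frac12LN$. This gives ampleness and the estimates, since $\Gamma^2$, $\Gamma E$ and $E^2$ are $O(a)$.

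Each $\Gamma_i$ is met transversally by some $E_p$ which meets $\Gamma$ in no other point. Hence $Y\setminus\Gamma$ is simply connected. As $R$ is smooth, disjoint from $\Gamma$ and $R^2>0$, the kernel of $\pi_1(Y\setminus B)\ra\pi_1(Y\setminus\Gamma)$ is abelian by \cite[Proposition 3.27]{nori}. So $\pi_1(Y\setminus B)$ is generated by one meridian of $R$. Its subgroup of index two is generated by the square of this meridian, which becomes trivial in $X$. Thus $\pi_1(X)=1$.

The antiinvariant part of $\pi_*\Theta_X$ is $\Theta_Y(-L)$, and $H^1(\Theta_Y(-L))$ is dual to $H^1(\Omega^1_Y(N))=0$. So the covering involution acts trivially on the tangent space of $\Def(X)$, hence on $\Def(X)$. Taking the quotient of the Kuranishi family yields a deformation of $(Y,B)$. Conversely, $L$ extends uniquely to any deformation of the rational surface $Y$, so every deformation of $(Y,B)$ determines one of $X$. Therefore $\Def(X)\cong\Def(Y,B)$.

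By lemma \ref{van} we have $H^1(\hol_R(R))=0$, so the map $\Def(Y,B)\ra\Def(Y,\Gamma)$ which forgets $R$ is smooth.

Finally, over any base germ, a deformation of $Y$ is the blow up of $\PP^2$ along deformations of the marked points, and these are unique up to projectivities. A deformation of $\Gamma_i$ is then the same as a deformation of $\ell_i$ through the relevant points. Hence, as in \cite{vakil}, the incidence scheme is smooth over $\Def(Y,\Gamma)$.
\end{proof}

\section{The local moduli spaces of surfaces with a pencil}

A canonical model $X$ is a local complete intersection. Set $T^i:=\Ext^i(\Omega^1_X,\hol_X)$. The Kuranishi map $T^1\ra T^2$ has as quadratic part the primary obstruction $[\ ,\ ]\colon S^2T^1\ra T^2$. Therefore
\begin{equation}\label{quadrics}
I_2(\Def(X))=\{\phi\circ[\ ,\ ]\ \mid\ \phi\in(T^2)^\vee\}.
\end{equation}
A fibration over $\PP^1$ forces these quadrics to satisfy the hypothesis of the next lemma.

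\begin{lemma}\label{hankel}
Let $t_0,t_1\colon V'\ra V$ be linear maps of finite dimensional complex vector spaces. Assume that $t_0$ is injective, and that $t_0$ and all the maps $t_1-\lambda t_0$, $\lambda\in\CC$, have cokernel of dimension at most $b$.

Then there is a subspace $U\subset V$ with $\dim U\le2b$ and the following property. If $Q$ is a symmetric bilinear form on $V$ such that
\begin{equation}\label{shift}
Q(t_1u,t_0v)=Q(t_0u,t_1v)\quad\text{for all }u,v\in V',
\end{equation}
and if $U\subset\ker Q$, then $Q=0$.
\end{lemma}

\begin{proof}
Write $V=t_0V'\oplus W$, and define an endomorphism $\tau$ of $V$ by $\tau(t_0u)=t_1u$ and $\tau|_W=0$. The image of $\tau-\lambda$ contains that of $t_1-\lambda t_0$. So $\tau$ has at most $b$ Jordan blocks for each eigenvalue, and the $\CC[\tau]$-module $V$ is generated by $b$ vectors. Let $U$ be spanned by these vectors and by $W$.

Assume that $U\subset\ker Q$. Then $Q(\tau x,y)=Q(x,\tau y)$ for all $x,y\in V$. Indeed this is (\ref{shift}) if $x,y\in t_0V'$, and both sides vanish if $x$ or $y$ lies in $W$. Hence $\ker Q$ is a $\CC[\tau]$-submodule. It contains the generators, so it equals $V$.
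\end{proof}

\begin{prop}\label{fibred}
For each $g\ge2$ there is a constant $b=b(g)$ with the following property. If a canonical model $X$ has a fibration $f\colon X\ra\PP^1$ of genus $g$, then
$$\kappa(\Def(X))\le(2b+3g)\,e(\Def(X)).$$
\end{prop}

\begin{proof}
We write $\mathbb L$ for cotangent complexes.

First we bound the deformations of the fibres. The divisor $5K_X$ is very ample \cite{bomb}, and a general projection embeds $X$ in $\PP^5$. Every scheme theoretic fibre $F$ of $f$ is then a local complete intersection curve in $\PP^5$ of degree $10(g-1)$ and arithmetic genus $g$. These curves form an open subset of one Hilbert scheme. By semicontinuity there is a $b$, depending only on $g$, such that
$$\dim\Ext^1(\mathbb L_F,\hol_F)\le h^0(N_{F|\PP^5})+h^1(\Theta_{\PP^5}|_F)\le b .$$

Set $V:=\Ext^1(\mathbb L_f,\hol_X)$ and $V':=\Ext^1(\mathbb L_f,f^*\hol(-1))$. A nonzero section $t\in H^0(\hol_{\PP^1}(1))$ defines a fibre $F_t$. Since $f$ is flat, we get an exact sequence
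$$H^0(\Theta_{F_t})\ra V'\stackrel{t}{\ra}V\ra\Ext^1(\mathbb L_{F_t},\hol_{F_t}).$$
Choose a basis $t_0,t_1$ with $F_{t_0}$ smooth. Then the hypotheses of lemma \ref{hankel} hold. Let $U\subset V$ be the subspace which it provides.

Next, let $\sL,\sL'$ be invertible sheaves on $\PP^1$. Two classes $u\in\Ext^1(\mathbb L_f,f^*\sL)$ and $v\in\Ext^1(\mathbb L_f,f^*\sL')$ define a flat extension of $X\ra\PP^1$ over the square zero thickening of $\PP^1$ with structure sheaf $\hol\oplus\sL\oplus\sL'$. The obstruction to extending it further, over $(\hol\oplus\sL)\otimes(\hol\oplus\sL')$, is a class
$$o(u,v)\in\Ext^2(\mathbb L_f,f^*(\sL\otimes\sL')),$$
and this class is functorial in $\sL$ and $\sL'$ (\cite[III.2]{illusie}). For $u,v\in V'$ it follows that
\begin{equation}\label{obs}
o(t_1u,t_0v)=t_0t_1\,o(u,v)=o(t_0u,t_1v).
\end{equation}

Forgetting the map to $\PP^1$ gives $p\colon V\ra T^1$, and for $x,y\in V$ it sends $o(x,y)$ to $[px,py]\in T^2$. By (\ref{quadrics}) and (\ref{obs}), the form $p^*Q$ satisfies (\ref{shift}) for every $Q\in I_2(\Def(X))$.

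The cokernel of $p$ embeds in $H^1(f^*\Theta_{\PP^1})=H^1(\hol_X(2F))$. This space has dimension at most $q(X)+2g\le3g$. Let $U_1\subset T^1$ be spanned by $p(U)$ and by a complement of $p(V)$, so that $\dim U_1\le2b+3g$.

If $Q\in I_2(\Def(X))$ contains $U_1$ in its kernel, then $p^*Q=0$ by lemma \ref{hankel}, and so $Q=0$. Denoting by $Z$ the common kernel of all the forms $Q$, we have thus embedded $I_2(\Def(X))$ in $\Hom(U_1,(T^1/Z)^\vee)$. This is the desired inequality.
\end{proof}

We now produce the pencils. For double covers of ruled surfaces, a sharp form of the next lemma is due to Xiao \cite{xiao}.

\begin{lemma}\label{exists}
For each $\epsilon>0$ there are constants $\chi_0$ and $g$ such that every $S\in\sR_{4-\epsilon}$ with $\chi\ge\chi_0$ is birational to a fibration over $\PP^1$ of genus at most $g$.
\end{lemma}

\begin{proof}
Set $n:=p_g-1=\chi-2$, which we assume to be large. It suffices to find a pencil of curves $F$ with $K_SF$ bounded in terms of $\epsilon$. Indeed, after Stein factorization its general member is irreducible, the base is rational because $q=0$, and the index theorem bounds $F^2$, hence the genus.

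If the canonical map is composed with a pencil of curves $F$, then $K_S-nF$ is effective, so $K_SF\le K_S^2/n$ is bounded.

Otherwise the canonical image is a surface in $\PP^n$ of degree $d$, where
$$n-1\le d\le\tfrac12K_S^2\le\left(2-\tfrac\epsilon3\right)n .$$
Let $W$ be a desingularization of it, and $H\subset W$ a general hyperplane section, of genus $\gamma$. Since $h^0(\hol_H(H))\ge n$ and $d<2(n-1)$, Clifford's theorem shows that $\hol_H(H)$ is non special. Hence $n\le d+1-\gamma$, and
$$-K_WH=d-2\gamma+2\ge2n-d\ge\epsilon n/3 .$$

By the theorem of Miyaoka and Mori \cite[Theorem 5]{mm}, through each point of $H$ passes a rational curve $R$ with $HR\le4H^2/(-K_WH)\le24/\epsilon$. So $W$ is covered by a family of such curves. Their self intersection satisfies $0\le R^2\le(HR)^2/d<1$, so they are the fibres of a ruling of $W$.

A general fibre $R$ imposes at most $HR+1$ conditions on the hyperplanes of $\PP^n$. Therefore some canonical divisor of $S$ contains $j:=\lfloor n/(HR+1)\rfloor$ general members $F$ of the induced pencil. Thus $K_SF\le K^2_S/j$ is bounded.
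\end{proof}

\section{The local moduli spaces below the Castelnuovo line}

In this section we write $c:=K_S^2$ and we assume that $c\le3\chi-11$.

Then $c<3p_g-7$. By a theorem of Beauville \cite[Th\'eor\`eme 5.5]{beau}, this inequality implies that the canonical map has degree $2$ onto a ruled surface. Let $\iota$ be the corresponding involution, and $k$ the number of its isolated fixed points on $S$.

Blowing up these points and dividing by $\iota$, we obtain a smooth ruled surface $Y$. We write $K:=K_Y$ and $\chi_Y:=\chi(\hol_Y)\le1$. The branch divisor is a disjoint union $B+C\in|2L|$, where $C=C_1+\dots+C_k$ consists of the $(-2)$-curves coming from the isolated fixed points. The $\QQ$-divisor
$$N:=K+\tfrac12B$$
pulls back to $K_S$. Hence it is nef and big, and $NC_i=0$. The class $N+\frac12C=K+L$ is integral. The formulae for double covers give
\begin{equation}\label{inv}
N^2=\frac c2,\qquad -KN=2\chi-\frac c2+\frac k2-4\chi_Y .
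\end{equation}

Suppose that $E$ is a $(-1)$-curve with $NE=0$. Then $CE$ is even. Since $N^\perp$ is negative definite, also $\sum(EC_i)^2<2$. So $E$ is disjoint from $C$, and we contract it. This preserves all the properties above, except that $B$ may become singular.

We may therefore assume that $B$ is reduced and that $NE>0$ for every $(-1)$-curve $E$. The normal double cover $X'$ of $Y$ branched on $B+C$ has a birational morphism to $X$, because only curves of degree zero for $K_S$ have been contracted.

\begin{lemma}\label{mmp}
One of the following holds.
\begin{enumerate}
\item[(a)] $Y$ is rational and $K^2>0$.
\item[(b)] $Y$ has a ruling with fibre $F$ such that $NF=2$, and $(K+N)^2\ge-k/2$.
\item[(c)] $Y$ has a ruling with fibre $F$ such that $NF=1$. Moreover $K+2N$ is numerically equivalent to $aF$, where $a+K^2=3\chi-c-3\chi_Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Contract the $C_i$ to nodes and run the minimal model program for $K+\frac23N$. As $N$ is nef, each birational step contracts a curve $E$ with $KE=-1$ and $NE<\frac32$. Its strict transform on the minimal resolution is a $(-1)$-curve meeting $C$ at most once. Since $NE>0$ and $N+\frac12C$ is integral, there are two possibilities.
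\begin{enumerate}
\item $E$ misses the nodes and $NE=1$. The triple $(K^2,KN,N^2)$ changes by $(1,-1,1)$.
\item $E$ passes through one node and $NE=\frac12$. The triple changes by $(2,-1,\frac12)$.
\end{enumerate}
In both cases $E$ is contracted to a smooth point. The image of $N$ is nef, and positive on each curve through this point. So the same analysis applies at the next step.

Let $s_1,s_2$ be the numbers of steps of the two kinds. Then $s_2\le k$. Let $K',N'$ be the classes on the last surface.

Assume first that $3K'+2N'$ is nef, or that the last surface has Picard number one. Then $(3K'+2N')^2\ge0$, and (\ref{inv}) gives
\begin{align*}
9K'^2&\ge-4N'^2-12K'N'=8(3\chi-c)-48\chi_Y+6k+8s_1+10s_2\\
&\ge40+8(s_1+2s_2)=40+8(K'^2-K^2).
\end{align*}
Since $K'^2\le9$, we get $K^2>0$. This is case (a).

Otherwise the program ends with a ruling such that $(K+\frac23N)F<0$. Then $NF$ is $1$ or $2$.

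If $NF=2$, run instead the program for $K+N$ over the base of the ruling. It consists of at most $k$ steps, all of the second kind, and each increases $(K+N)^2$ by $\frac12$. At the end $K+N$ is nef on the fibres and zero on $F$, so its square is zero. This is case (b).

If $NF=1$, then $K+2N$ is nonnegative on each component of a fibre of $Y$, and zero on $F$. So it is numerically equivalent to some $aF$. The divisor $2K+L=K+N+\frac12C$ is negative on $F$, and has no higher cohomology by the Kawamata--Viehweg theorem. Riemann--Roch therefore gives $k=c-2\chi+6\chi_Y$. From $(K+2N)N=a$, $(K+2N)^2=0$ and (\ref{inv}) we obtain
$$a=c-\chi+\chi_Y,\qquad K^2=4\chi-2c-4\chi_Y .$$
This is case (c).
\end{proof}

In cases (b) and (c) we use the following notation. Let $\sP$ be the cone of real classes $\xi$ with $\xi^2>0$ and $\xi F>0$, and set $M:=B-K$.

For an effective divisor $D$, let $D_B$ be the reduced sum of the common components of $D$ and $B$. Let $D^\flat$ be the sum of $D-D_B$ and of those horizontal components of $D_B$ which have multiplicity one in $D$. Thus $D^\flat\le D$, and the two divisors have the same horizontal components.

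\begin{lemma}\label{kill}
In cases (b) and (c), for each $\eta\in H^1(\hol_Y(K-B))$ there is a divisor $D\ge0$ with $D^\flat F\le2$ such that $\eta$ maps to zero in $H^1(\hol_Y(K-B+D))$.
\end{lemma}

\begin{proof}
We may assume that $\eta\ne0$. We check first that $M\in\sP$. In case (c) we have $M=aF-4K$ numerically, so $M^2=16(a+K^2)>0$. In case (b),
\begin{equation}\label{big}
(N-2K)^2\ge-3N^2-12KN-2k=24\chi-\tfrac{15}2c-48\chi_Y+4k>24,
\end{equation}
and $M=\frac32(N-2K)+\frac12N$.

The class $\eta$ defines an extension $0\ra\hol_Y\ra\mathcal E\ra\hol_Y(M)\ra0$ with $c_1^2-4c_2=M^2>0$. By Bogomolov's theorem \cite{bog}, $\mathcal E$ has a saturated invertible subsheaf $\hol_Y(A)$ with $2A-M\in\sP$. Then $A\in\sP$, so this subsheaf is not contained in $\hol_Y$. Hence $A=M-D$ with $D$ effective, and the extension splits over $\hol_Y(M-D)$. That is, $D$ kills $\eta$.

On a component $\Theta$ of $D$, the nonzero map $\hol_\Theta(A)\ra\mathcal E|_\Theta$ factors through $\hol_\Theta$. Thus
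\begin{equation}\label{comp}
(M-D)\Theta\le0\quad\text{for each component $\Theta$ of $D$.}
\end{equation}

\emph{Case (b).} We claim that $(K+2F+D^\flat)\Theta\ge0$ for each such $\Theta$. If $\Theta$ is a horizontal component of $D_B$ of multiplicity one in $D$, this follows from $(K+\Theta)\Theta\ge-2$. Otherwise (\ref{comp}) gives
$$(K+D^\flat)\Theta\ge(K+D-D_B)\Theta\ge(B-D_B)\Theta\ge0 .$$

Set $M_1:=N-2K-2F$ and $D_1:=\frac12(D+D^\flat)$. Then $M_1F=6$, and $M_1\in\sP$ by (\ref{big}). The identity
$$2(M_1-D_1)=(M-D)-2F-(K+2F+D^\flat)$$
shows that $(M_1-D_1)D_1\le0$. Also $D_1^2\le0$, since $D_1$ is effective, $A\in\sP$ and $AD_1\le0$. For $0\le t\le1$ we deduce that
$$(M_1-2tD_1)^2=M_1^2-4t(M_1-D_1)D_1-4t(1-t)D_1^2>0 .$$
Therefore $M_1-2D_1\in\sP$, and $D^\flat F\le D_1F<3$.

\emph{Case (c).} Since $M-2D\in\sP$ and $MF=8$, we have $DF\le3$. Suppose that $D^\flat F=3$. Then $DF=3$, and the horizontal components of $D_B$ have multiplicity one in $D$. There are at most three of them, and each satisfies $(K+D)\Theta\ge-2$.

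Every other component of $D$ satisfies $(K+D)\Theta\ge B\Theta\ge0$. Here we use (\ref{comp}), and the equality $B\Theta=6N\Theta$ for vertical $\Theta$. Hence $\sigma:=(K+D)D\ge-6$. Moreover (\ref{comp}) gives $\sigma\ge BD=3a-3KD$, so that
$$(3K+2D)^2=9K^2+4\sigma+8KD\ge9K^2+8a+\tfrac43\sigma .$$

On the other hand $Y$ is obtained from a $\PP^1$-bundle by $m=8\chi_Y-K^2$ blow ups. The class $3K+2D$ is orthogonal to $F$, and has odd intersection with each of the $m$ total exceptional divisors. So $(3K+2D)^2\le-m$. Together the two inequalities give
$$0\ge8(a+K^2+\chi_Y)+\tfrac43\sigma\ge8(3\chi-c-2\chi_Y)-8\ge64,$$
a contradiction.
\end{proof}

\begin{prop}\label{noobs}
The $\iota$-invariant part of $\Ext^2(\Omega^1_X,\hol_X)$ is zero.
\end{prop}

\begin{proof}
By Serre duality we must show that an invariant section $\omega$ of $\Omega^1_X\otimes\omega_X$ vanishes. This sheaf is torsion free, because $X$ is a normal local complete intersection. So it suffices to show that $\omega$ vanishes generically.

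Since $X$ has canonical singularities, $\omega$ pulls back to a section of $\Omega^1_{X'}\otimes\omega_{X'}$. Locally $X'$ is given by $z^2=h(x,y)$, and $\omega_{X'}$ is generated by $dx\wedge dy/z$. Therefore $\omega$ descends to a rational section of $\Omega^1_Y(K)$ of the local form
\begin{equation}\label{log}
\omega=\left(\alpha+u\,\frac{dh}h\right)\otimes dx\wedge dy,
\end{equation}
where the $1$-form $\alpha$ and the function $u$ are regular.

In case (a) the divisor $-K$ is big, by Riemann--Roch. If $\omega\ne0$, then by (\ref{log}) the pull back of $\hol_Y(-K)$ to a log resolution of $(Y,B+C)$ is a big invertible subsheaf of the sheaf of logarithmic $1$-forms. No such subsheaf exists, by the theorem of Bogomolov and Sommese \cite[Corollary 6.9]{ev}.

In cases (b) and (c), consider the residue $r\in H^0(\hol_B(K))$, given locally by $u\,dx\wedge dy$. Apply lemma \ref{kill} to its coboundary in $H^1(\hol_Y(K-B))$, and let $\delta$ be an equation of the resulting divisor $D$. Then $\delta r$ is the restriction of a section $s\in H^0(\hol_Y(K+D))$, and $s$ vanishes on $D_B$. So the polar divisor of the rational $2$-form $\rho:=s/\delta$ is at most $D^\flat$, and $\rho=r$ on $B\setminus D$.

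Restrict to a general fibre $F\cong\PP^1$, and identify $\hol_F(K)$ with $\Omega^1_F$. Then $\rho$ becomes a rational $1$-form with at most two poles, counted with multiplicity. The section $\omega$ induces a quadratic differential $\varphi$ with at most simple poles, all on $B$.

Suppose that $\rho\ne0$ on $F$. Then its polar divisor is exactly $D^\flat|_F$, and it has no zeros. So $v:=1/\rho$ is a regular vector field which vanishes at every point of $D\cap F$. The $1$-form $v\varphi$ has residue $1$ at each point of $(B\setminus D)\cap F$, and no other poles. There are at least $BF-2\ge4$ such points, which contradicts the residue theorem.

Hence $\rho=0$ on $F$, and $\varphi$ has at most two simple poles. This forces $\varphi=0$. Then $\omega$ is regular along $F$, and restricts to a section of $N^\vee_{F|Y}(K)\cong\hol_{\PP^1}(-2)$. So $\omega$ vanishes on the general fibre.
\end{proof}

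\section{Proof of the main theorems and corollaries}

Canonical models with bounded $K^2$ form a bounded family. On such a family $\kappa\le\dim T^2$ is bounded, and $e\ge1$ whenever $\kappa\ne0$. So, when proving that $\kappa$ is at most a constant times $e$, we may assume that $K^2$ is large.

\begin{proof}[Proof of theorem \ref{pencil}]
The fibration induces a linear pencil $|F|$ on $S$ with $K_SF\le2g-2$. Assume that $K_S^2>8(g-1)^2$. By the index theorem, each $\QQ$-divisor $G$ with $K_SG=K_SF$ has $G^2<\frac12$.

Taking $G=F$, we see that the pencil has no base points. Taking $G=F+\frac12\Theta$, where $\Theta$ is a $(-2)$-curve, we see that $F\Theta=0$. So the pencil defines a fibration $X\ra\PP^1$ of genus at most $g$, and proposition \ref{fibred} applies.
\end{proof}

\begin{proof}[Proof of theorem \ref{severi}]
The canonical map of a double plane factors through the plane. Hence the surfaces of proposition \ref{murphy} belong to $\sR_s$ when $s>4$ and $a$ is large. This proves (1).

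Let $s<4$. By lemma \ref{exists} and theorem \ref{pencil}, there is a constant $c_s$ such that $\kappa\le c_s\,e$ for all the surfaces in $\sR_s$. For the three germs in the statement, and $n\ge2$, the pair $(\kappa,e)$ equals respectively
$$\left(\tbinom{n+1}2,n\right),\qquad\left(\tbinom n2,n\right),\qquad\left(\tbinom n2,n+1\right).$$
All three violate the inequality when $n$ is large. This proves (2).
\end{proof}

\begin{proof}[Proof of theorem \ref{cast}]
The Kuranishi map can be chosen equivariant for $\Aut(X)$. By proposition \ref{noobs} it vanishes on the $\iota$-invariant subspace of $T^1$. So the fixed locus $\Def(X)^\iota$ is smooth.

It remains to see that $\iota$ fixes every point $t$ of a sufficiently small representative of $\Def(X)$. The surface $X_t$ has the same invariants as $X$. Hence it has a canonical involution, which acts as $-1$ on $H^0(K_{X_t})$. This involution is induced by an element $\gamma\in\Aut(X)$ fixing $t$.

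We may assume that the fixed locus of each element of $\Aut(X)$ is connected. Then $\gamma$ acts as $-1$ also on $H^0(K_X)$. So $\gamma$ is a nontrivial deck transformation of the canonical map of $X$, that is, $\gamma=\iota$.

Thus $\Def(X)_{\rm red}=\Def(X)^\iota$ is smooth. The reduced moduli space is then locally the quotient of a manifold by a finite group. In particular it is normal, and its connected components are irreducible.
\end{proof}

We end with two consequences. The first concerns the local structure considered in \cite{bc}, and is a special case of theorem \ref{severi} (1).

\begin{cor}
For every $m\ge2$ and $\epsilon>0$ there is a simply connected double plane $X$, with $K_X$ ample and $K_X^2\le(4+\epsilon)\chi(\hol_X)$, such that $\Def(X)\cong\CC^r\times\Spec\CC[t]/(t^m)$ for some $r$.
\end{cor}

Reid's conjecture \cite{reid} predicts in particular the following: for each $\epsilon>0$, the minimal surfaces of general type with $K^2\le(4-\epsilon)\chi$ and $\chi$ large carry a pencil whose genus is bounded in terms of $\epsilon$.

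\begin{cor}\label{reidcor}
Murphy's law fails for every class of regular surfaces of general type carrying pencils of bounded genus. If Reid's conjecture holds, then theorem \ref{severi} remains true without the hypothesis on the canonical map.
\end{cor}

\begin{proof}
A pencil on a regular surface has rational base. Apply theorem \ref{pencil} and conclude as in the proof of theorem \ref{severi} (2).
\end{proof}

\end{document}
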